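\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{note}[thm]{}
\theoremstyle{remark}
\newtheorem*{nonumrem}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ktimes{k^{\times}}
\def\Gplus{\Gamma^+}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\mfrak{{\mathfrak m}}
\def\bfq{{\mathbf q}}
\def\spec{\operatorname{Spec}}
\def\pspec{\operatorname{PSpec}}
\def\prim{\operatorname{Prim}}
\def\pprim{\operatorname{PPrim}}
\def\Max{\operatorname{Max}}
\def\End{\operatorname{End}}

\begin{document}

\title[Prime and Poisson prime ideals]{Prime and Poisson Prime Ideals of Quantum Affine Spaces via a Common Grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\calO_\bfq(k^n)$ be a quantum affine space over an algebraically closed field of characteristic zero, with parameters generating a torsionfree group, and let $R$ be its semiclassical limit. Goodearl and Letzter proved that a natural linear isomorphism between $A$ and $R$ carries the Poisson prime and Poisson primitive spectra of $R$ homeomorphically onto the prime and primitive spectra of $A$. A short, elementary proof is given. The two algebras are placed on one vector space, and a single grading shows that the corresponding spectra consist of the same subspaces. No localizations, centers, or torus actions are used. The statements for symplectic cores and quantum affine toric varieties are also recovered.
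\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the theorem of Goodearl and Letzter \cite[Theorem 3.6]{GL3} comparing the spectra of a generic quantum affine space with the Poisson spectra of its semiclassical limit.

\begin{note} {\bf History and context.}
The prime and primitive spectra of a generic quantized coordinate ring are conjectured to be homeomorphic to the Poisson prime and Poisson primitive spectra of a semiclassical limit; see \cite[Conjecture 9.1]{Goo2}, and \cite{Fry} for an account of known cases. Quantum affine spaces are the basic case.

The proof for these algebras is spread over several papers. In \cite{GL1}, $\spec A$ is divided into $2^n$ strata, and each is identified, by localizing, with the spectrum of the center of a quantum torus. In \cite{GL2}, a compatible family of subgroups of $(\ktimes)^n$ is used to glue the strata together and to present $\spec A$ as a topological quotient of $\spec k[x_1,\dots,x_n]$. Oh, Park, and Shin \cite{OPS} showed that the quotient map restricts to a homeomorphism on the Poisson primes of a suitable bracket. Finally, \cite{GL3} realizes that bracket as a semiclassical limit, and reduces the map to a linear one by means of Vancliff's description \cite{Van} of the Poisson ideals of a Poisson torus. We know of no other proof of the full theorem.
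\end{note}

\begin{note} {\bf Results of this paper.}
We prove the theorem, under its original hypotheses and for the original map, without using any of these results. Regard $A$ and $R$ as structures on one vector space $V$, and grade $V$ according to the way monomials commute with the variables. After discarding the variables that lie in a given prime, three things are true.

(i) The prime is homogeneous, whether it is a prime of $A$ or a Poisson prime of $R$.

(ii) On homogeneous elements the two products agree up to nonzero scalars. Hence the two kinds of primes are the same.

(iii) Primitivity and Poisson primitivity both say that the homogeneous components of the factor algebra have dimension at most one.

The spectra are therefore equal as sets of subspaces of $V$. A Zariski topology is determined by intersections and inclusions of subspaces, so nothing has to be glued.
\end{note}

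\begin{note} {\bf Sources of the ideas.}
The closest earlier work is \cite{GL2} together with \cite{OPS}. Homogeneity in (i) is equivalent to stability under the groups $S_w^\perp$ used there (see also \cite[Lemma 3.5]{GL3}), where it is derived from the structure of quantum and Poisson tori. Transferring homogeneous primes across a twist, for a torsionfree grading group, is an idea from \cite[\S6]{GL2}. The condition in (iii) is a graded form of the rationality condition in the Dixmier--Moeglin equivalence, and is akin to Ingalls' definition of a quantum toric variety (see \cite[\S4]{Goo1}). Lecoutre and Sierra \cite[\S7]{LS} compare primes and Poisson primes on a common vector space for a different family of algebras. Lemma \ref{quillen} is a known case of Quillen's lemma (\cite{Qui}, \cite[Chapter 9]{MR}); we include a short form of the usual generic freeness proof (cf.~\cite[\S2.6]{Dix}). Our contribution is to obtain (i)--(iii) directly, and to observe that they suffice.
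\end{note}

\begin{note}
Section 2 recalls the two algebras and introduces the grading. Section 3 contains the proof. Section 4 treats toric varieties and symplectic cores.
\end{note}

\begin{note} \label{facts}
Let $R$ be a commutative Poisson algebra. An ideal $I$ is \emph{Poisson} if $\{R,I\}\subseteq I$, and $\pspec R$ is the subspace of $\spec R$ formed by the prime ideals that are Poisson. For $\mfrak\in\Max R$, the largest Poisson ideal inside $\mfrak$ is denoted $\calP(\mfrak)$. Such ideals are called \emph{Poisson primitive}, and they form the space $\pprim R$. For an associative algebra $A$, the annihilators of the simple left modules form the subspace $\prim A$ of $\spec A$.

Besides Schur's lemma, we use only the following general facts.

(i) (Hilbert's Nullstellensatz.) Let $k$ be algebraically closed. A field that is finitely generated as a $k$-algebra equals $k$, and each prime ideal of $k[x_1,\dots,x_n]$ is an intersection of maximal ideals.

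(ii) (Dickson's lemma.) Every set $X\subseteq\Z_{\ge0}^n$ has a finite subset $X_0$ with $X\subseteq X_0+\Z_{\ge0}^n$.

(iii) In characteristic zero, Poisson primitive ideals are prime \cite[Lemma 3.3.2]{Dix}, \cite[3.2]{BG}; that is, $\pprim R\subseteq\pspec R$.
\end{note}

\section{The Semiclassical Limit and the Weight Grading}

\begin{setup} \label{setup}
The following notation is fixed throughout.

(i) $k$ is an algebraically closed field of characteristic zero. The $n\times n$ matrix $\bfq=(q_{ij})$ over $\ktimes$ satisfies $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$, and the group $\langle q_{ij}\rangle\subseteq\ktimes$ is torsionfree.

(ii) $\Gamma=\Z^n$ has standard basis $\epsilon_1,\dots,\epsilon_n$, and $\Gplus=\Z_{\ge0}^n$.

(iii) $c:\Gamma\times\Gamma\to\ktimes$ is any alternating bicharacter such that $c(\epsilon_i,\epsilon_j)^2=q_{ij}$ and such that its values generate a torsionfree group $\Lambda$. (One is obtained by choosing square roots of a basis of $\langle q_{ij}\rangle$.) Being finitely generated, $\Lambda$ is free abelian.

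(iv) $V$ is a vector space with basis $\{x^s\mid s\in\Gplus\}$. The $x^s$ are called \emph{monomials}, and the $x_i=x^{\epsilon_i}$ are called \emph{variables}. We give $V$ two products,
\[ x^s*x^t=c(s,t)\,x^{s+t} \qquad\text{and}\qquad x^sx^t=x^{s+t}. \]
The first makes $V$ into $A=\calO_\bfq(k^n)$, the algebra generated by the $x_i$ with relations $x_i*x_j=q_{ij}\,x_j*x_i$. The second makes $V$ into $R=k[x_1,\dots,x_n]$.

(v) $\Phi:A\to R$ is the linear isomorphism $x^s\mapsto x^s$ of \cite[3.3]{GL3}. In our notation it is the identity map of $V$.
\end{setup}

\begin{note} \label{limit}
We recall the semiclassical limit of \cite[\S2]{GL3}. Choose a basis $\lambda_1,\dots,\lambda_m$ of $\Lambda$, write $c(s,t)=\prod_i\lambda_i^{\ell_i(s,t)}$, and choose $\Q$-linearly independent $\mu_1,\dots,\mu_m\in k$. Fix $q\in k\setminus\{0,1\}$, and take polynomials $f_i\in k[z]$ with
\[ f_i(1)=1,\qquad f_i(q)=\lambda_i,\qquad f_i'(1)=\mu_i . \]
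Put $\tilde c(s,t)=\prod_i f_i^{\ell_i(s,t)}$. The rule $x^s*x^t=\tilde c(s,t)x^{s+t}$ defines an algebra over $k[z][f_1^{-1},\dots,f_m^{-1}]$ that specializes to $A$ at $z=q$ and to $R$ at $z=1$. The Poisson bracket on $R$ is obtained by dividing commutators by $z-1$ and setting $z=1$. Since
\[ \left.\frac{\tilde c(s,t)-\tilde c(s,t)^{-1}}{z-1}\right|_{z=1}=2\sum_i\ell_i(s,t)\mu_i , \]
this bracket is given by
\[ \{x^s,x^t\}=\varphi\bigl(c(s,t)\bigr)\,x^{s+t}, \]
where $\varphi:\Lambda\to(k,+)$ is the homomorphism with $\varphi(\lambda_i)=2\mu_i$. It is injective by the choice of the $\mu_i$.

From here on we use only that $c$ takes its values in a free abelian group $\Lambda\subseteq\ktimes$ of finite rank, and that $\varphi$ is injective on $\Lambda$.
\end{note}

\begin{note} \label{weight}
Let $G=\Lambda^n$, and define the \emph{weight} of $x^t$ to be
\[ \bigl(c(\epsilon_1,t),\dots,c(\epsilon_n,t)\bigr)\in G . \]
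For $g=(g_1,\dots,g_n)\in G$, let $V_g$ be the span of the monomials of weight $g$. Then $V=\bigoplus_gV_g$ is a grading of both $A$ and $R$, and the word \emph{homogeneous} refers to this grading. Since $G$ is free abelian, we may fix a total order on it that is compatible with the group law.

The scalar $c(s,t)=\prod_ic(\epsilon_i,t)^{s_i}$ depends on $t$ only through the weight of $x^t$. Because $c(s,t)=c(t,s)^{-1}$, it also depends on $s$ only through the weight of $x^s$. Hence for any homogeneous $a,b\in V$ there is $\lambda\in\Lambda$ with
\begin{equation} \label{key}
a*b=\lambda\,ab,\qquad b*a=\lambda^{-1}ab,\qquad \{a,b\}=\varphi(\lambda)\,ab .
\end{equation}
When $a=x_i$ and $b\in V_g$, we have $\lambda=g_i$. Note from \eqref{key} that $a*A=A*a$ for every homogeneous $a$.
\end{note}

\begin{note} \label{discard}
Let $P$ be an ideal of either $A$ or $R$, and let $I$ be the span of the monomials that involve a variable lying in $P$. Then $I\subseteq P$, and $I$ is both an ideal of $A$ and a Poisson ideal of $R$. The quotient $V/I$, with its two products and its bracket, is of the same form as $V$: it is built from the remaining variables, the restriction of $c$, and the same $\Lambda$ and $\varphi$. (We allow $n=0$.)

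Passing from $P$ to $P/I$ does not affect membership in any of $\spec A$, $\prim A$, $\pspec R$, $\pprim R$. For the last of these, note that $\mfrak\supseteq I$ implies $\calP(\mfrak)\supseteq I$, and then $\calP(\mfrak/I)=\calP(\mfrak)/I$. So in questions of membership \emph{we may assume that $P$ contains no variable}. Weights are then computed with respect to the remaining variables.
\end{note}

\section{The Homeomorphisms}

Retain the notation of Section 2. The first two lemmas deal with prime ideals, and the next two with primitive ideals.

\begin{lem} \label{homog}
If $P\in\spec A$ or $P\in\pspec R$, and $P$ contains no variable, then $P$ is homogeneous.
\end{lem}

\begin{proof}
Let $\tau_i$ and $D_i$ be the linear operators on $V$ that act on $V_g$ by the scalars $g_i^2$ and $\varphi(g_i)$, respectively. By \eqref{key},
\[ x_i*f=\tau_i(f)*x_i \qquad\text{and}\qquad \{x_i,f\}=x_iD_i(f) \]
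for all $f\in V$. Let $f\in P$. If $P\in\spec A$, then $\tau_i(f)*A*x_i=x_i*f*A\subseteq P$, and so $\tau_i(f)\in P$. If $P\in\pspec R$, then $x_iD_i(f)\in P$, and so $D_i(f)\in P$.

Both $\lambda\mapsto\lambda^2$ and $\varphi$ are injective on $\Lambda$. Thus the nonzero $V_g$ are the joint eigenspaces of $\tau_1,\dots,\tau_n$, and also those of $D_1,\dots,D_n$. A subspace stable under commuting diagonalizable operators is the sum of its intersections with their joint eigenspaces.
\end{proof}

\begin{lem} \label{prime}
Let $P$ be a homogeneous subspace of $V$.

{\rm (i)} $P$ is an ideal of $A$ if and only if it is an ideal of $R$, and in that case it is a Poisson ideal.

{\rm (ii)} $P\in\spec A$ if and only if $P\in\pspec R$, and in that case $A/P$ is a domain.
\end{lem}

\begin{proof}
Part (i) is immediate from \eqref{key}. For (ii), we may therefore assume that $P$ is a proper ideal of both algebras and is Poisson. Consider the condition
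\begin{equation} \label{graded}
ab\notin P \quad\text{for all homogeneous } a,b\notin P .
\end{equation}
It holds if $P$ is prime in $R$. It also holds if $P$ is prime in $A$, because $ab\in P$ gives $a*A*b=a*b*A\subseteq P$.

Conversely, assume \eqref{graded}. By \eqref{key}, a product of nonzero homogeneous elements is nonzero in both $A/P$ and $R/P$. So in either ring the highest component of a product of nonzero elements is the product of their highest components. Hence both rings are domains.
\end{proof}

\begin{lem} \label{quillen} {\rm (Cf.~\cite{Qui}.)}
If $M$ is a simple left $A$-module, then $\End_A(M)=k$.
\end{lem}

\begin{proof}
Let $\theta\in\End_A(M)$. By Schur's lemma, $\theta$ generates a subfield $F=k(\theta)$ of $\End_A(M)$, and $A$ acts $F$-linearly on $M$. Fix a nonzero $v\in M$. The elements $v_s=x^sv$, for $s\in\Gplus$, span $M$ over $k$.

The lexicographic order on $\Gplus$ is a well-ordering compatible with addition. Call $s$ \emph{redundant} if there is a relation $v_s=\sum_{t<s}a_tv_t$ with coefficients $a_t\in F$. Applying $x^r$ turns this into such a relation for $r+s$, and changes the coefficients only by factors from $\ktimes$. By Dickson's lemma, therefore, there is a finitely generated $k$-subalgebra $C\subseteq F$ such that every redundant $s$ has a relation with coefficients in $C$.

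By induction along the well-ordering, the $v_s$ with $s$ not redundant span $M$ over $C$. They are linearly independent over $F$, and they include $v_0=v$. Expanding $av$ in terms of them, for $a\in F$, shows that $a\in C$. Thus $F=C$, and $F=k$ by (\ref{facts}i).
\end{proof}

\begin{lem} \label{primitive}
Let $P\in\spec A\cap\pspec R$ contain no variable, and write $V/P=\bigoplus_gB_g$ for the grading given by Lemma {\rm\ref{homog}}. The following are equivalent:

{\rm (a)} $P\in\prim A$.

{\rm (b)} $P\in\pprim R$.

{\rm (c)} $\dim_kB_g\le1$ for all $g\in G$.
\end{lem}

\begin{proof}
Since $P$ is prime in $R$, it contains no monomial.

(a)$\Rightarrow$(c): Let $P$ be the annihilator of a simple module $M$. Each monomial $a$ acts bijectively on $M$, since it acts nontrivially and its kernel and image are submodules (because $a*A=A*a$). Let $a$ and $b$ be monomials of the same weight $g$. Then $x_i*a=g_i^2\,a*x_i$ and $x_i*b=g_i^2\,b*x_i$, so the operator $a^{-1}b$ on $M$ commutes with every $x_i$. By Lemma \ref{quillen} it is a scalar, whence $b\in ka+P$.

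(b)$\Rightarrow$(c): Let $P=\calP(\mfrak)$. The homogeneous ideal $\bigoplus_g(\mfrak\cap V_g)$ of $R$ is Poisson by Lemma \ref{prime}(i), and so it lies in $P$. Since $R/\mfrak=k$, each $\mfrak\cap V_g$ has codimension at most $1$ in $V_g$.

Now assume (c), and let $y$ be the monomial $x_1\cdots x_n$. We claim that
\begin{equation} \label{max}
\text{if $Q\in\spec A\cup\pspec R$, $\ Q\supseteq P$, and $y\notin Q$, then $Q=P$.}
\end{equation}
Such a $Q$ contains no variable. By Lemmas \ref{homog} and \ref{prime}, it is homogeneous and prime in $R$, so it contains no monomial. But by (c), each nonzero $B_g$ is spanned by the coset of a monomial. Hence $Q/P$ meets every $B_g$ trivially, and $Q=P$.

(c)$\Rightarrow$(b): By (\ref{facts}i), some maximal ideal $\mfrak\supseteq P$ of $R$ does not contain $y$. Then $\calP(\mfrak)=P$, by (\ref{facts}iii) and \eqref{max}.

(c)$\Rightarrow$(a): There is $\alpha\in\ktimes$ such that $y-\alpha$ has no left inverse in $A/P$. Indeed, if $y$ has the same weight as $1$, then (c) gives $\alpha\in\ktimes$ with $y-\alpha\in P$. Otherwise take $\alpha=1$. Then $y-1$ has two nonzero components in the domain $A/P$, so every nonzero left multiple of it has distinct highest and lowest components, and cannot equal $1$.

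Choose a maximal left ideal $L$ of $A$ containing $P$ and $y-\alpha$. The annihilator of the simple module $A/L$ contains $P$. It does not contain $y$, since $y\notin L$. By \eqref{max}, it equals $P$.
\end{proof}

We can now prove \cite[Theorem 3.6]{GL3}.

\begin{thm} \label{main}
Let $k$ be an algebraically closed field of characteristic zero, and let $A=\calO_\bfq(k^n)$, where $\langle q_{ij}\rangle$ is torsionfree. Give $R=k[x_1,\dots,x_n]$ the Poisson bracket of {\rm(\ref{limit})}, and let $\Phi:A\to R$ be as in {\rm(\ref{setup}v)}. Then $P\mapsto\Phi^{-1}(P)$ is a homeomorphism
\[ \pspec R\longrightarrow\spec A, \]
and it restricts to a homeomorphism
\[ \pprim R\longrightarrow\prim A . \]
\end{thm}

\begin{proof}
Since $\Phi$ is the identity of $V$, we first show that $\pspec R=\spec A$ and $\pprim R=\prim A$ as sets of subspaces of $V$. Let $P$ belong to $\spec A$ or to $\pspec R$. By (\ref{discard}), we may assume that $P$ contains no variable. It is then homogeneous by Lemma \ref{homog}, and so it belongs to both sets by Lemma \ref{prime}. By Lemma \ref{primitive}, it is primitive if and only if it is Poisson primitive.

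In either Zariski topology, the closure of a set $X$ of primes is
\[ \Bigl\{P \Bigm| P\supseteq\bigcap_{Q\in X}Q\Bigr\}. \]
This description involves neither product, so the two topologies coincide. The primitive spectra carry the relative topologies.
\end{proof}

\begin{nonumrem}
The basis that defines $\Phi$ is that of the twisted monoid algebra. It differs from the basis of ordered products by scalars:
\[ x_1^{s_1}*\cdots*x_n^{s_n}=\prod_{i<j}c(\epsilon_i,\epsilon_j)^{s_is_j}\,x^s . \]
These scalars are suppressed in \cite[2.4]{GL3} but appear in \cite[5.1(iii)]{GL3}, and they are needed. Take $n=3$ and $c(\epsilon_1,\epsilon_2)=c(\epsilon_2,\epsilon_3)=c(\epsilon_3,\epsilon_1)=\lambda$, not a root of unity. With $y=x_1x_2x_3$, the ideal $(y-1)R$ is a Poisson prime. Its preimage under the map defined by ordered products contains $\lambda y-1$ and $\lambda^4y^2-1$, which generate the unit ideal of $A$.
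\end{nonumrem}

\section{Toric Varieties and Symplectic Cores}

The extension to quantum affine toric varieties \cite[Theorem 5.2]{GL3} follows quickly, as does the description of $\prim A$ by symplectic cores \cite[Corollary 3.8]{GL3}.

\begin{note} \label{twist}
(Following \cite[5.1]{GL3}.) Let $S$ be a commutative affine $k$-algebra graded by an abelian group $E$. Let $d:E\times E\to\ktimes$ be an alternating bicharacter whose values generate a torsionfree group. Choose generators $r_i\in S_{\delta_i}$, for $1\le i\le n$, and put
\[ c(s,t)=d\Bigl(\sum_is_i\delta_i,\ \sum_it_i\delta_i\Bigr). \]
Form $\varphi$, $A$, and $R$ from $c$ as in Section 2. The twist $S^d$ and the Poisson bracket on $S$ are defined by
\[ a*b=d(\alpha,\beta)\,ab \qquad\text{and}\qquad \{a,b\}=\varphi\bigl(d(\alpha,\beta)\bigr)\,ab \]
for nonzero $a\in S_\alpha$ and $b\in S_\beta$.

The \emph{symplectic cores} \cite[3.3]{BG} are the fibers of the surjection $\calP:\Max S\to\pprim S$. The set of symplectic cores is given the quotient topology from $\Max S$.
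\end{note}

\begin{thm} \label{toric}
In the setting of {\rm(\ref{twist})}, $\pspec S=\spec S^d$ and $\pprim S=\prim S^d$ as topological spaces. Moreover, $\calP$ induces a homeomorphism from the space of symplectic cores in $\Max S$ onto $\prim S^d$. In particular, this applies to $S=R$ and $S^d=A$.
\end{thm}

\begin{proof}
The linear surjection $V\to S$ with $x^s\mapsto r_1^{s_1}\cdots r_n^{s_n}$ respects both products and the bracket. Its kernel $N$ is thus an ideal of $A$ and a Poisson ideal of $R$, with $A/N=S^d$ and $R/N=S$. The first assertion follows from Theorem \ref{main} by keeping only the primes that contain $N$.

Next, let $P\in\pprim R$ contain $N$, and let $y$ be the product of the variables not in $P$. By (\ref{discard}) and \eqref{max}, every maximal ideal $\mfrak\supseteq P$ with $y\notin\mfrak$ satisfies $\calP(\mfrak)=P$. These maximal ideals intersect in $P$, by (\ref{facts}i). Hence each member of $\pprim S$ is the intersection of its fiber under $\calP$.

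Now let $Y\subseteq\pprim S$ and $X=\calP^{-1}(Y)$. By the preceding paragraph, $\bigcap X=\bigcap Y$. This is a Poisson ideal, so it lies in a maximal ideal $\mfrak$ if and only if it lies in $\calP(\mfrak)$. Therefore $\overline X=\calP^{-1}(\overline Y)$. Since $\calP$ is surjective, $X$ is closed if and only if $Y$ is closed. Thus $\pprim S=\prim S^d$ has the quotient topology.
\end{proof}

\end{document}
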